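\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\def\H{{\mathbb H}}
\def\s{\sigma}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\k{\kappa}
\def\n{\nabla}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Weighted Alexandrov-Fenchel inequalities]{Weighted Alexandrov-Fenchel inequalities for $k$-convex hypersurfaces and the GBC mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every star-shaped $k$-convex hypersurface $\Sigma=\partial\Omega$ in $\H^n$ satisfies
\[\int_\Sigma V\s_k\,d\mu\ge C_{n-1}^k\,\omega_{n-1}\cosh^{k+1}\rho\,\sinh^{n-1-k}\rho .\]
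Here $V=\cosh r$, and $\rho$ is the radius of the ball with the same $l$-th quermassintegral as $\Omega$, for any $0\le l\le k\le n-1$. Equality holds only for centered spheres. This confirms a conjecture of Hu and Li in its full range. For $l=1$ it removes the horospherical convexity from the inequality of Ge, Wang and Wu. As an application, we obtain the optimal Penrose inequality for the Gauss-Bonnet-Chern mass of asymptotically hyperbolic graphs whose horizon need not be convex.
\end{abstract}

\subjclass[2020]{53C21, 53E10, 52A40}
\keywords{Alexandrov-Fenchel inequality, hyperbolic space, $k$-convex hypersurface, Gauss-Bonnet-Chern mass, Penrose inequality}
\maketitle
\tableofcontents

\section{Introduction}

The Penrose inequality estimates the mass of a manifold by the area of its horizon. Lam \cite{Lam} observed that for graphs it reduces to an Alexandrov-Fenchel inequality for the horizon. Dahl, Gicquaud and Sakovich \cite{DGS} carried this over to asymptotically hyperbolic graphs. There the curvature integral has the weight
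\[V=\cosh r,\]
where $r$ is the distance to a fixed point $x_0\in\H^n$, $n\ge3$. Building on the work of Brendle, Hung and Wang \cite{BHW}, de Lima and Gir\~ao \cite{dLG} found the sharp lower bound of $\int_\Sigma V\s_1$ for star-shaped, strictly mean convex hypersurfaces.

Ge, Wang and Wu \cite{GWW} introduced the Gauss-Bonnet-Chern (GBC) mass $m_k^\H$, which leads to the higher mean curvatures $\s_k$. With $\|\Sigma\|=|\Sigma|/\omega_{n-1}$, they proved
\begin{equation}\label{area}
\int_\Sigma V\s_k\,d\mu\ge C_{n-1}^k\,\omega_{n-1}\Big(\|\Sigma\|^{\frac{2n}{(k+1)(n-1)}}+\|\Sigma\|^{\frac{2(n-k-1)}{(k+1)(n-1)}}\Big)^{\frac{k+1}2}
\end{equation}
for odd $k$ and horospherical convex $\Sigma$, which means that all principal curvatures are at least $1$. They conjectured \eqref{area} for even $k$, and asked whether convexity, or even $k$-convexity, would suffice.

Hu, Li and Wei \cite{HLW} proved \eqref{area} for all $k\ge1$ under horospherical convexity. They also replaced the area by any quermassintegral $W_l$ with $l\le k$. For $k=0$ and $n=3$, \eqref{area} is false \cite{GPPR}. Hu and Li \cite{HL} treated static convex hypersurfaces, a class lying between the horospherical convex and the convex ones. They conjectured that the inequalities of \cite{HLW} hold for all star-shaped $k$-convex hypersurfaces \cite[Conjecture 1.12 of the arXiv version]{HL}. Another conjecture of theirs, which compares two weighted integrals on static convex hypersurfaces, was recently proved by Xu \cite{Xu}; see also Bi and Hu \cite{BH}.

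Very recently Wei and Zhang \cite{WZ} established the unweighted quermassintegral inequalities for all convex bodies in $\H^n$. From their theorem and \cite{dLG} one can deduce \eqref{area} for convex hypersurfaces, by induction with the elementary inequality $(\int Vp_k)^2\ge(\int Vp_{k-1})^2+(\int p_k)^2$, where $p_k=\s_k/C_{n-1}^k$. In the same way, the inequality of Li, Wei and Xiong \cite{LWX} gives the case $k=2$ for star-shaped $2$-convex hypersurfaces. For $k\ge3$ the unweighted inequalities needed in this argument are, to our knowledge, open for star-shaped $k$-convex hypersurfaces.

In this paper we prove the conjecture of Hu and Li on star-shaped $k$-convex hypersurfaces. We call $\Sigma=\partial\Omega$ {\it star-shaped} if it is a smooth radial graph about $x_0$. It is {\it $k$-convex} if $\s_1,\dots,\s_k\ge0$, and {\it strictly $k$-convex} if these inequalities are strict. Let $B_\rho$ be the ball of radius $\rho$ centered at $x_0$.

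\begin{theo}\label{main}
Let $0\le l\le k\le n-1$ and let $\Sigma=\partial\Omega$ be star-shaped and $k$-convex. Then $W_l(\Omega)=W_l(B_\rho)$ for a unique $\rho>0$, and
\begin{equation}\label{AF}
\int_\Sigma Vp_k\,d\mu\ge\omega_{n-1}\cosh^{k+1}\rho\,\sinh^{n-1-k}\rho .
\end{equation}
Equality holds if and only if $\Omega=B_\rho$.
\end{theo}

The case $l=1$ answers the question of Ge, Wang and Wu.

\begin{theo}\label{cor}
Let $1\le k\le n-1$. Inequality \eqref{area} holds if $\Sigma$ is star-shaped and $k$-convex. It also holds if $\Sigma$ is smooth and bounds a convex domain, wherever $x_0$ lies. In both cases equality holds only for spheres centered at $x_0$.
\end{theo}

This gives the following improvement of \cite[Theorem 1.6]{GWW}. The setting is recalled in Section 7.

\begin{theo}[Penrose Inequality]\label{penrose}
Let $1\le k<n/2$. Consider an asymptotically hyperbolic graph with horizon $\Sigma$ as in Section 7, satisfying $\tilde L_k\ge0$. Assume that each component $\Sigma_i$ of $\Sigma$ is either convex, or star-shaped and $(2k-1)$-convex. Then
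\[m_k^\H\ge\frac1{2^k}\sum_i\Big(\|\Sigma_i\|^{\frac n{k(n-1)}}+\|\Sigma_i\|^{\frac{n-2k}{k(n-1)}}\Big)^k .\]
Equality is attained by the anti-de Sitter Schwarzschild type metric.
\end{theo}

Let us describe the method. Let $u=\langle\bar\n V,\nu\rangle$ be the support function. The work in \cite{HLW,HL} uses the flow of Brendle, Guan and Li \cite{BGL}, with speed $Vp_{k-1}/p_k-u$, and the flow of Scheuer and Xia \cite{SX}, with speed $p_{k-1}/p_k-u/V$. The first is not known to preserve star-shapedness. The second preserves it, but the known proof that it decreases $\int Vp_k$ needs static convexity. We modify the second flow in two ways. For $l=k$ we use the speed
\[\frac{\dv(T_{k-1}\n\log V)}{k\s_k},\]
where $T_{k-1}$ is the Newton tensor. It preserves $W_k$ and decreases $\int Vp_k$. For $l<k$ the speed is a supremum of affine functions of $(p_k/p_l)^{1/(k-l)}$ and $u/V$. It depends on a Lagrange multiplier, which we choose by a shooting argument. The a priori estimates follow the scheme of Gerhardt \cite{Ger} and of \cite{SX}.

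The paper is organized as follows. Section 2 contains preliminaries. In Sections 3 and 4 we prove the integral formulas that make the two flows monotone. The flows are studied in Section 5. Theorems \ref{main} and \ref{cor} are proved in Section 6, and Theorem \ref{penrose} in Section 7. The curvature estimates are given in Appendix A.

\section{Preliminaries}

\subsection{The $k$-th mean curvature}
Let $g$ be the induced metric and $h$ the second fundamental form, with eigenvalues $\k_1\ge\dots\ge\k_{n-1}$. We identify symmetric tensors with endomorphisms and write $X\cdot Y=\tr(XY)$. We omit $d\mu$ from integrals over $\Sigma$, and set
\[\a=k+1,\qquad\b=n-1-k,\qquad d=k-l.\]
The Newton tensors $T_{j-1}=\partial\s_j/\partial h$ are divergence-free and satisfy $T_j=\s_jg-T_{j-1}h$. Put $P_j=T_{j-1}/(jC_{n-1}^j)$, with $P_0=P_n=0$ and $p_n=0$. Then
\begin{equation}\label{P}
\tr P_j=p_{j-1},\qquad P_j\cdot h=p_j,\qquad jP_jh+(n-1-j)P_{j+1}=p_jg.
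\end{equation}

We use the following standard facts on the convex cone $\Gamma_k=\{\s_1,\dots,\s_k>0\}$; see \cite{And,HS,LT}. On $\Gamma_k$ the tensors $P_1,\dots,P_k$ are positive definite, and $\s_{k+1}/\s_k$ is concave. Put
\[f=(p_k/p_l)^{1/d}\ \text{ if }l<k,\qquad f=p_k/p_{k-1}\ \text{ if }l=k,\qquad q=1/f.\]
The function $f$ is concave and homogeneous of degree one, with $\dot f>0$ and $\tr\dot f\ge1$. If $l=k$, then also $\tr\dot f\le k$. For $l\ge1$ the Newton-Maclaurin inequalities give
\begin{equation}\label{NM}
f^j\le p_j\quad(j\le k),\qquad p_{k+1}\le fp_k,\qquad p_{l-1}\le qp_l.
\end{equation}
In particular, $\{q\le C,\ \k_1\le C\}$ is a compact subset of $\Gamma_k$. At a diagonal $h$ we have $\dot f^{ii}\ge\dot f^{11}$ and
\begin{equation}\label{ddf}
\ddot f[X,X]\le-2\sum_{\k_i<\k_1}\frac{\dot f^{ii}-\dot f^{11}}{\k_1-\k_i}X_{1i}^2 .
\end{equation}

For a symmetric matrix $Z$ set
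\[\Psi(h,Z)=\cB\cdot Z,\qquad\cB=\frac{P_k}{p_k}=\frac{T_{k-1}}{k\s_k}.\]

\begin{lemm}\label{garding}
If $Z\ge0$, then on $\Gamma_k$ we have $D_h\Psi(h,Z)\le0$, $D_h^2\Psi(h,Z)\ge0$ and
\[2\big(D_h\Psi(h,Z)[X]\big)^2\le\Psi(h,Z)\,D_h^2\Psi(h,Z)[X,X].\]
\end{lemm}

\begin{proof}
By continuity we may assume $Z>0$. By G\aa rding's theory, $\s_k$ is hyperbolic in the direction $Z$, and the $k$ roots $x$ of $\s_k(h-xZ)=0$ are positive for $h\in\Gamma_k$. Their harmonic mean is $1/\Psi(h,Z)$. A concave symmetric function of the roots of a hyperbolic polynomial is concave \cite{BGLS}. So $1/\Psi(\cdot,Z)$ is concave and positive on the cone $\Gamma_k$, and hence nondecreasing. The lemma follows.
\end{proof}

\subsection{The weight and the quermassintegrals}
Since $\bar\n^2V$ is $V$ times the hyperbolic metric,
\begin{equation}\label{V}
\n^2V=Vg-uh,\qquad\n u=h\n V,\qquad\n^2u=\n_{\n V}h+Vh-uh^2,
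\end{equation}
and $V^2=1+u^2+|\n V|^2$. A star-shaped hypersurface has $u>0$. We write
\[c=u/V,\qquad a=\n V/V,\qquad G=g-a\otimes a .\]
Then
\begin{equation}\label{ac}
c^2+|a|^2=\tanh^2r,\quad V^{-2}g\le G\le g,\quad\n a=G-ch,\quad\n c=ha-ca.
\end{equation}

The quermassintegrals of a smooth domain are defined by $W_0=\mathrm{Vol}(\Omega)$, $W_1=|\Sigma|/n$ and $\int_\Sigma p_j=n\big(W_{j+1}+\frac j{n-j+1}W_{j-1}\big)$. Put
\[I_k=\int_\Sigma Vp_k,\qquad J_\lambda=I_k-\frac{n\lambda}{n-l}W_l,\qquad\cE=\a up_k+\b Vp_{k+1}-\lambda p_l .\]
Under a variation with normal speed $F$ we have, by \cite[Lemma 8.1]{GWW} and \cite{WX},
\begin{equation}\label{var}
\frac d{dt}W_l=\frac{n-l}n\int_\Sigma p_lF,\qquad\frac d{dt}J_\lambda=\int_\Sigma\cE F.
\end{equation}
The right-hand side of \eqref{AF} is $I_k(B_\rho)$. By \eqref{var}, $\frac d{dr}J_\lambda(B_r)$ has the sign of $\lambda_*(r)-\lambda$, where
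\begin{equation}\label{lambda}
\lambda_*(r)=\cosh r\,\big(\a\coth^{d-1}r+\b\coth^{d+1}r\big).
\end{equation}

\section{Minkowski integral formulas}

By \eqref{P} and \eqref{V}, for $1\le j\le n-1$,
\begin{equation}\label{mink}
M_j:=Vp_{j-1}-up_j=\dv(P_j\n V),\qquad\text{so that}\qquad\int_\Sigma Vp_{j-1}=\int_\Sigma up_j .
\end{equation}
We first show that the curvature integrals are controlled when $\Sigma$ lies in a thin annulus.

\begin{lemm}\label{thin}
Let $k\ge1$ and let $\Sigma$ be star-shaped and $k$-convex, with $0<r_-\le r\le r_+$ and $u\ge u_0>0$. Then $\int_\Sigma p_j\le C$ for $j\le k$. If moreover $|r-s|\le\delta$ on $\Sigma$ for some $s\in[r_-,r_+]$, then
\[I_k(\Omega)\ge I_k(B_s)-C\delta,\qquad|W_l(\Omega)-W_l(B_s)|\le C\delta\quad(l\le k).\]
The constant $C$ depends only on $n,r_\pm,u_0$.
\end{lemm}

\begin{proof}
The area is bounded, and $u_0\int p_j\le\int Vp_{j-1}$ by \eqref{mink}. This gives the first claim.

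Let $S=\sinh s$ and $V_0=\cosh s$, and let $\approx$ denote equality up to $O(\delta)$. We show by induction that $\int|S-u|p_j\approx0$ for $0\le j\le k-1$. By \eqref{P}, the vector field $juP_j\n V+(n-1-j)(V-V_0)P_{j+1}\n V$ has divergence
\[juM_j+(n-1-j)(V-V_0)M_{j+1}+p_j|\n V|^2 .\]
Therefore $\int\big[p_j(S^2-u^2)+ju(V_0p_{j-1}-up_j)\big]\approx0$. For $j\ge1$ the induction hypothesis and \eqref{mink} give $V_0\int up_{j-1}\approx S\int up_j$. Thus
\[\int_\Sigma p_j(S-u)\big(S+(j+1)u\big)\approx0 .\]
Since $0<u\le S+C\delta$, the induction is complete.

Now $S|\Sigma|\approx\int u=n\int_\Omega V\approx\omega_{n-1}S^n$. By \eqref{mink}, $S\int p_j\approx V_0\int p_{j-1}$ for $1\le j\le k-1$, and $S\int p_k\ge V_0\int p_{k-1}-C\delta$. The lemma follows, because $W_l$ is a linear combination of the volume and the integrals $\int p_j$ with $j<l$.
\end{proof}

The next formula is the key to the case $l=k$.

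\begin{prop}\label{key1}
Let $1\le k\le n-1$, let $\Sigma$ be closed and strictly $k$-convex, and set
\begin{equation}\label{F0}
F_0=\frac{\dv(P_ka)}{p_k}=\Psi(h,G)-c .
\end{equation}
Then $\int_\Sigma p_kF_0=0$ and
\[\int_\Sigma(\a up_k+\b Vp_{k+1})F_0\le-\int_\Sigma V|a|^2p_k .\]
\end{prop}

\begin{proof}
The two expressions in \eqref{F0} agree by \eqref{ac}, and the first claim is clear. Let $Q=\s_{k+1}/\s_k$, so that $\b p_{k+1}=\a Qp_k$, and write $\Psi=\Psi(h,G)$. An integration by parts and \eqref{mink} give
\[\int up_kF_0=-\int Vp_k\,\cB(ha,a),\qquad\b\int Vp_{k+1}F_0=\int Vp_k(\a Q\Psi-\b).\]
So it suffices to prove
\begin{equation}\label{pt}
\a\big(Q\Psi-\cB(ha,a)\big)\le\b-|a|^2 .
\end{equation}
From $T_k=\s_kg-T_{k-1}h$ we get $\dot Q=g-k\cB h-kQ\cB$. Hence
\[\dot Q\cdot G=\b-|a|^2-k\big(Q\Psi-\cB(ha,a)\big).\]
We claim that $\dot Q\cdot G\ge(\b-|a|^2)/\a$. This is \eqref{pt}, since $\a=k+1$. If $\b=0$, then $Q\equiv0$ and the claim is trivial. If $\b\ge1$, concavity and homogeneity give $\dot Q(h)\cdot G\ge Q(G)$. The eigenvalues of $G$ are $(1-|a|^2,1,\dots,1)$, so by concavity again
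\[Q(G)\ge(1-|a|^2)\,Q(1,\dots,1)+|a|^2Q(0,1,\dots,1)=\frac{\b-|a|^2}\a .\qedhere\]
\end{proof}

\section{A crucial pointwise inequality}

In this section $1\le l<k\le n-2$ and $\lambda>0$. We regard $f=1/q>0$, $c\in(0,1)$ and $V$ as independent variables, and put
\[E(q,c)=\a c+\frac\b q-\frac\lambda Vq^d .\]
Constants are uniform for $V$ and $\lambda$ in compact subsets of $(0,\infty)$.

If $d\ge2$, let $z=z(V)>0$ be the solution of $\a z^{1-d}+\b z^{-1-d}=\lambda/V$. It is smooth with $z'>0$. Define
\[\chi=\b z^{-1-d},\qquad\theta(\xi)=\frac{1+s+\dots+s^{d-2}}{1+s+\dots+s^d},\quad s=\xi/z .\]
If $d=1$, define $\chi=(\lambda/V-\a)_+$ and $\theta=\big(1-\lambda/(\a V)\big)_+$. In both cases $\chi\ge0$ is nonincreasing in $V$, and a direct computation gives
\begin{equation}\label{factor}
E(\xi,\xi)=w(\xi)N(\xi),\qquad w(\xi)=1+\frac\a\b\xi^2\theta,\qquad N(\xi)=\frac\b\xi-\chi\xi^d .
\end{equation}
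For $d\ge2$ we have
\[\frac1\theta=1+\frac{s^{d-1}+s^d}{1+\dots+s^{d-2}},\qquad\frac1{s^2\theta}=1+\frac{1+s}{s^2+\dots+s^d}.\]
So for every $d\ge1$ we have $0\le\theta\le1$, with $\theta$ nonincreasing and $\xi^2\theta$ nondecreasing in $\xi$. It follows that
\begin{equation}\label{w}
0\le\xi w_\xi\le2(w-1)\le\frac{2\a}\b\xi^2,\qquad0\le w_V\le C\xi^2,
\end{equation}
and that $\sqrt{w-1}$ is Lipschitz in $\xi$ with constant $\sqrt{\a/\b}$. Our speed function is
\begin{equation}\label{Phi}
\Phi(f,c,V)=\sup_{\xi>0}\Phi^\xi,\qquad\Phi^\xi=\frac{2\xi-\xi^2f-c}{w(\xi)} .
\end{equation}
It is convex in $(f,c)$ and nonincreasing in $f$. Letting $\xi\to0$ shows that $\Phi\ge-c$.

\begin{lemm}\label{point}
We have $E\,\Phi\le(q-c)N(q)$.
\end{lemm}

\begin{proof}
Write $x=q-c$, $N=N(q)$ and $y=(\xi-q)^2/q$. Then $E=w(q)N-\a x$ and $\Phi^\xi=(x-y)/w(\xi)$. If $E\le0$, we take $\xi=q$ and get
\[E\Phi\le\frac{Ex}{w(q)}=xN-\frac{\a x^2}{w(q)}\le xN.\]

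Let $E>0$. We must show that $(x-y)E\le xNw(\xi)$ for each $\xi$. With $D=w(q)-w(\xi)$ this reads
\begin{equation}\label{goal}
x(ND-\a x)\le yE .
\end{equation}
We may assume that the left-hand side is positive. Then $\a x=\vartheta ND$ for some $\vartheta\in(0,1)$, and
\[E=N\big[(1-\vartheta)w(q)+\vartheta w(\xi)\big].\]
Hence $0<N\le\b/q$. Let $b_1=\sqrt{w(q)-1}$ and $b_2=\sqrt{w(\xi)-1}$. Then
\[(b_1-b_2)^2\le\frac\a\b qy,\qquad\vartheta(1-\vartheta)(b_1+b_2)^2\le(1-\vartheta)b_1^2+\vartheta b_2^2\le\frac EN .\]
Since $D=b_1^2-b_2^2$, the left-hand side of \eqref{goal} equals
\[\frac{\vartheta(1-\vartheta)N^2D^2}\a\le\frac{Nq}\b\,yE\le yE.\qedhere\]
\end{proof}

\begin{prop}\label{key2}
Let $\Sigma$ be star-shaped and strictly $k$-convex. For every continuous function $F\ge-c$ on $\Sigma$,
\[\int_\Sigma\cE F\le\int_\Sigma Vp_kE\,(F-\Phi)+\int_\Sigma\chi'(V)P_l(\n V,\n V).\]
The last integral is nonpositive.
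\end{prop}

\begin{proof}
Since $F+c\ge0$, \eqref{NM} and \eqref{mink} give
\[\int Vp_{k+1}F=\int\big[Vp_{k+1}(F+c)-Vp_k\big]\le\int Vp_kf\big(F-(q-c)\big).\]
As $p_l=p_kq^d$, this means $\int\cE F\le\int Vp_k\big[EF-\b f(q-c)\big]$. Again by \eqref{NM} and \eqref{mink},
\[\int\chi Vp_kq^d(q-c)\ge\int\chi M_l=-\int\chi'P_l(\n V,\n V).\]
Hence $\int\cE F\le\int Vp_k\big[EF-(q-c)N(q)\big]+\int\chi'P_l(\n V,\n V)$. Now apply Lemma \ref{point}.
\end{proof}

The function $\Phi$ need not be smooth, so we approximate it.

\begin{lemm}\label{smooth}
Let $V$ and $\lambda$ range over compact intervals. For small $\e>0$ there is a smooth function $F_\e(f,c,V)$, which together with its derivatives depends continuously on $\lambda$, such that $F=F_\e$ has the following properties. The constant $C$ is independent of $\e$.
\begin{enumerate}[\rm(i)]
\item $0\le F-\Phi\le C\e(q+q^3)$.
\item $-1\le F_c\le0$, $\ F+fF_f\ge-Cc$, $\ F_V\le Cc$, $\ F-fF_f-cF_c\ge0$, and $\max\{1,F-fF_f\}\le C(|F_f|+|F_c|)$.
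\item $F+c-\e q$ is nonnegative, nonincreasing in $f$ and convex in $(f,c)$.
\item $F+c$ and its first and second derivatives with respect to $(\log f,\log c,V)$ are bounded by $C_\e q$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have
\[w^2\partial_\xi\Phi^\xi=(1-\xi f)(2w-\xi w_\xi)+(c-\xi)w_\xi,\]
and $2w-\xi w_\xi\ge2$ by \eqref{w}. So the supremum in \eqref{Phi} is attained, and every maximizer $\xi$ lies between $q$ and $c$. If $q<\xi\le c$, the vanishing of the derivative gives $\xi f-1\le\a/\b$. Thus $\xi\le Cq$ in all cases. Note also that $\Phi$ has the sign of $q-c$, and $-c\le\Phi\le q$.

The function $\Phi$ is locally Lipschitz. Almost everywhere, with $\xi$ a maximizer,
\[\Phi_f=-\xi^2/w,\qquad\Phi_c=-1/w,\qquad\Phi_V=-\Phi w_V/w .\]
In particular,
\begin{gather*}
\Phi+f\Phi_f=\frac{2\xi(1-\xi f)-c}w,\qquad\Phi-f\Phi_f-c\Phi_c=\frac{2\xi}w,\\
\Phi-f\Phi_f\le\frac{1+\xi^2}w=|\Phi_f|+|\Phi_c| .
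\end{gather*}
If $\xi f>1$, then $\xi\le c$. If $\Phi_V>0$, then $\Phi<0$ and so $\xi\le c$. With \eqref{w}, these facts show that $\Phi$ satisfies (ii). They also show that $\hat\Phi=\Phi+c$ satisfies
\begin{equation}\label{hat}
0\le\hat\Phi\le Cq,\qquad|f\hat\Phi_f|+|\hat\Phi_c|\le Cq,\qquad-Cq^3\le\hat\Phi_V\le Cq .
\end{equation}

Let $\eta$ be a smooth probability density supported in $(0,\e)^3$, and set
\[F_\e=\int\hat\Phi(e^{-y_1}f,e^{-y_2}c,V-y_3)\,\eta(y)\,dy+C_0\e q-c .\]
By \eqref{hat}, (i) holds if $C_0\ge1$ is large. Property (iii) is clear. Property (iv) follows from $\hat\Phi\le Cq$ by letting the derivatives fall on $\eta$. Finally, $F_\e$ is the average of the functions $\Phi(e^{-y_1}f,e^{-y_2}c,V-y_3)-(1-e^{-y_2})c$, plus $C_0\e q$. Since $\Phi_f,\Phi_c\le0$, the inequalities in (ii) are linear in $\Phi$. They therefore pass to $F_\e$ with a larger $C$; for the last one we use $2q\le1+q^2$.
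\end{proof}

\section{Two locally constrained flows}

Let $\Sigma$ be star-shaped and strictly $k$-convex, and put $r_-=\min_\Sigma r$ and $r_+=\max_\Sigma r$. We deform $\Sigma$ by
\begin{equation}\label{flow}
\partial_tX=F\nu,
\end{equation}
where $F=F_0$ if $l=k$, and $F=F_\e$ if $l<k$. Both speeds have the form $F(h,a,c,V)$. Put $\cA=-\partial F/\partial h$.

For $F_\e$ we have $\cA=|F_f|\dot f$, $\cA\cdot h=-fF_f$ and $F_a=0$. For $F_0$ we have $\cA\cdot h=\Psi(h,G)$, $F_a=-2\cB a$, $F_c=-1$ and $F_V=0$. Moreover $\Psi(h,Z)$ is linear in $Z$ and $\Psi(h,g)=q$. So \eqref{ac} and Lemma \ref{garding} give, for $F_0$,
\begin{equation}\label{A0}
V^{-2}q\le\Psi(h,G)\le q,\qquad V^{-2}q^2\dot f\le\cA\le q^2\dot f .
\end{equation}
In both cases $\cA>0$ and $F$ is convex in $h$. Thus \eqref{flow} is a parabolic equation for the radial function on $\mathbb S^{n-1}$, and it has a short time solution.

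As long as $r_-\le r\le r_++1$, Lemma \ref{smooth} and \eqref{A0} show that
\begin{equation}\label{S1}
\begin{gathered}
-1\le F_c\le0,\qquad\langle F_a,a\rangle\le0,\qquad F-\cA\cdot h\ge-C_1c,\qquad F_V\le C_1c,\\
\max\{1,\ F+\cA\cdot h-\langle F_a,a\rangle\}\le C_1(\tr\cA+|F_c|),
\end{gathered}
\end{equation}
and
\begin{equation}\label{S2}
\begin{gathered}
q\le C_2(F+c),\qquad q^2\le C_2\tr\cA,\\
|F|+|\cA\cdot h|+|F_a|+|F_V|\le C_2(1+q).
\end{gathered}
\end{equation}
Here $C_1$ is independent of $\e$, while $C_2$ may depend on it.

In an orthonormal frame moving with the flow,
\begin{gather*}
\partial_th=-\n^2F-F(h^2-g),\qquad\partial_tV=uF,\qquad\partial_tu=VF-\langle\n V,\n F\rangle,\\
\partial_ta=c\n F-cFa,\qquad\partial_tc=(1-c^2)F-\langle a,\n F\rangle .
\end{gather*}
Let $\cL=\partial_t-\cA\cdot\n^2-\langle cF_a-F_ca,\n\,\cdot\,\rangle$. With \eqref{V} and \eqref{ac} we obtain
\begin{align}
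\cL F&=F\big[\cA\cdot h^2-\tr\cA-c\langle F_a,a\rangle+(1-c^2)F_c+uF_V\big],\label{LF}\\
\cL u&=u\,\cA\cdot h^2+V(F-\cA\cdot h)-V(1-|a|^2)\langle F_a,a\rangle+u|a|^2F_c-|\n V|^2F_V,\label{Lu}\\
\cL V&=u\big(F+\cA\cdot h-\langle F_a,a\rangle\big)-V\tr\cA+V|a|^2F_c .\label{LV}
\end{align}

\begin{lemm}\label{apriori}
As long as $r_-\le r\le r_++1$, we have $u\ge2u_0$ and $q\le C$. The constant $u_0>0$ is independent of $t$ and $\e$, and $C$ is independent of $t$. Moreover, on every bounded time interval all derivatives of the radial function are bounded, and $h$ stays in a compact subset of $\Gamma_k$.
\end{lemm}

\begin{proof}
Let $\Lambda=\tr\cA+|F_c|\ge1/C_1$. By \eqref{Lu} and \eqref{S1}, $\cL\log u\ge\cL u/u\ge-C\Lambda$. Where $u$ is small, $|a|^2=\tanh^2r-c^2$ is bounded below, so $\cL V\le-\Lambda/C$ by \eqref{LV} and \eqref{S1}. Hence there are $K,u_1>0$, independent of $t$ and $\e$, such that $\cL(\log u-KV)>0$ wherever $u\le u_1$. The maximum principle gives the lower bound of $u$.

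At a positive maximum of $F/u$ the terms $\cA\cdot h^2$ in \eqref{LF} and \eqref{Lu} cancel. By \eqref{S2},
\[\cL(F/u)\le(F/u)\big(-q^2/C_2+C(1+q)\big).\]
So at a new maximum $q$ is bounded, and hence so is $F/u$. By \eqref{S2}, $q\le C$ everywhere.

In Appendix A we show that $\k_1$ is bounded on bounded time intervals. Then $h$ stays in a compact subset of $\Gamma_k$. The equation is uniformly parabolic and convex in the second derivatives, so the Evans-Krylov and Schauder estimates apply \cite{Lie}.
\end{proof}

\begin{prop}\label{flow1}
For $F=F_0$ the flow exists for all time and stays in $\{r_-\le r\le r_+\}$. It preserves $W_k$ and does not increase $I_k$. Moreover $\osc r\to0$ along a sequence of times.
\end{prop}

\begin{proof}
At an extremum of $r$ we have $a=0$ and $F_0=q-\tanh r$. This is nonnegative at a minimum and nonpositive at a maximum. So $r_-\le r\le r_+$, and the flow exists for all time by Lemma \ref{apriori}. The claims on $W_k$ and $I_k$ follow from \eqref{var} and Proposition \ref{key1}. Since $p_k\ge f^k\ge1/C$, we also get $\int_0^\infty\int_{\Sigma_t}|\n V|^2<\infty$. The radial functions are uniformly Lipschitz because $u\ge2u_0$. Together with the Poincar\'e inequality on $\mathbb S^{n-1}$ this gives the last claim.
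\end{proof}

\begin{prop}\label{flow2}
Let $1\le l<k\le n-2$ and $0<\lambda_0\le\lambda_1$. For each $\delta\in(0,1)$ there is a continuous function $s:[\lambda_0,\lambda_1]\to[r_-,r_++1]$ such that
\[J_\lambda(\Omega)\ge J_\lambda(B_{s(\lambda)})-C\delta ,\]
where $C$ is independent of $\delta$ and $\lambda$.
\end{prop}

\begin{proof}
We use $F=F_\e$. All constants in this proof are independent of $\e$, of $\lambda\in[\lambda_0,\lambda_1]$ and of the time $T$ chosen below.

The function $\Phi$ vanishes when $q=c$. By Lemma \ref{smooth}(i) and the monotonicity in $f$, $\min r$ is nondecreasing and $\max r$ grows at a rate at most $C\e$. If $C\e T\le\delta$, Lemma \ref{apriori} shows that the flow exists on $[0,T]$, with $r_-\le r\le r_++\delta$ and $u\ge2u_0$. By uniqueness and the estimates, the solution depends continuously on $\lambda$.

Where $E>0$ we have $q\le C$ and $qE\le C$. Hence $E(F-\Phi)\le C\e$ everywhere. Proposition \ref{key2} and Lemma \ref{thin} give
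\begin{equation}\label{mono}
J_\lambda(\Omega_T)\le J_\lambda(\Omega)+C\e T .
\end{equation}

Next we take $\xi=\tanh r$ in \eqref{Phi}. Since $f\le p_1$ and $c\le\tanh r$,
\[F\ge\frac{\tanh^2r}{w(\tanh r)}\,(\coth r-p_1).\]
Let $D$ be the connection of $\mathbb S^{n-1}$ and $v=\sinh r/u$. A radial graph satisfies $\partial_tr=vF$ and $vh_{ij}=-D_iD_jr+\coth r\,(g_{ij}+D_irD_jr)$. As $Dr$ is bounded, we obtain
\[\partial_tr\ge a^{ij}D_iD_jr-C|Dr|\]
with uniformly elliptic bounded coefficients $a^{ij}$.

Suppose that $\osc r>\delta$ on a time interval $[j,j+3]$. The function $r-\min r(\cdot,j)$ is a nonnegative supersolution there. At each time it is at least $\delta/2$ on a ball of radius $\delta/C$. The weak Harnack inequality of Krylov and Safonov \cite{Lie} gives
\[\min r(\cdot,j+3)\ge\min r(\cdot,j)+\gamma,\qquad\gamma=\gamma(\delta)>0 .\]
Fix $T>3+3(r_++1)/\gamma$, and then $\e$ with $C\e T\le\delta$. Then $\osc r\le\delta$ at some time in $[0,T]$, and hence $\osc r(\cdot,T)\le2\delta$. Put $s(\lambda)=\min r(\cdot,T)$. The proposition follows from \eqref{mono} and Lemma \ref{thin}.
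\end{proof}

\section{Weighted Alexandrov-Fenchel inequalities}

\noindent{\it Proof of Theorem \ref{main}.}
The function $W_l(B_r)$ increases strictly from $0$ to $\infty$, so $\rho$ is unique. We will see that it exists and that $\rho\ge r_-$.

For the inequality we may assume that $\Sigma$ is strictly $k$-convex. Indeed, the flow of $\bar\n V$ for a small positive time is a conformal map whose factor $e^\phi$ increases with $r$. It preserves star-shapedness and changes $\k_i$ into $e^{-\phi}(\k_i+\partial_\nu\phi)$, where $\partial_\nu\phi>0$.

\smallskip
{\it The case $l=k\ge1$.} Proposition \ref{flow1} and Lemma \ref{thin} give $s\in[r_-,r_+]$ with $W_k(\Omega)=W_k(B_s)$ and $I_k(\Omega)\ge I_k(B_s)$. This is \eqref{AF}. Since $k$-convexity implies $l$-convexity, it also shows that $\rho$ exists and $\rho\ge r_-$ for all $1\le l\le k$. For $l=0$ this is obvious.

\smallskip
{\it The case $1\le l<k\le n-2$.} With $\lambda_*$ from \eqref{lambda}, let
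\[\lambda_0=\min_{[\rho,\infty)}\lambda_*>0,\qquad\lambda_1=\max_{[r_-,\rho]}\lambda_*\ge\lambda_0,\]
and let $s(\lambda)$ be given by Proposition \ref{flow2}. We claim that $J_\lambda(B_{s(\lambda)})\ge J_\lambda(B_\rho)$ for some $\lambda\in[\lambda_0,\lambda_1]$. If $s(\lambda_0)\ge\rho$, take $\lambda_0$, since $J_{\lambda_0}(B_r)$ is nondecreasing for $r\ge\rho$. If $s(\lambda_1)\le\rho$, take $\lambda_1$, since $J_{\lambda_1}(B_r)$ is nonincreasing on $[r_-,\rho]$. Otherwise $s(\lambda)=\rho$ for some $\lambda$ by continuity.

For this $\lambda$ we have $J_\lambda(\Omega)\ge J_\lambda(B_\rho)-C\delta$. The terms containing $W_l$ cancel, so $I_k(\Omega)\ge I_k(B_\rho)-C\delta$. Let $\delta\to0$.

\smallskip
{\it Equality in these two cases.} Let $\Sigma$ be $k$-convex with equality in \eqref{AF}. Let $U\subset\Sigma$ be the open set where $h\in\Gamma_k$. It contains a point where $r=r_+$, because $h\ge\coth r_+\,g$ there. Small variations supported in $U$ preserve our hypotheses. Hence $\cE=0$ on $U$, with $\lambda=\lambda_*(\rho)$.

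Suppose first that $\b=0$, so that $l=k$. Then $u=\lambda/\a$ on $U$, and $\n V=0$ on $U$ by \eqref{V}. So on $U$ we have $\sinh r=\lambda/\a$ and $h=\coth r\,g$. Thus $U$ is closed, and $\Sigma$ is a centered sphere.

Now let $\b>0$. Evaluating $\cE=0$ at a point where $r=r_+$ gives
\begin{equation}\label{big}
\lambda>\a\cosh r_+\coth^{d-1}r_+ .
\end{equation}
By \eqref{NM}, $\lambda\le\a uf^d+\b Vf^{d+1}$ on $U$. This bounds $f$ from below; for $d=0$ we use \eqref{big} and $u\le\sinh r_+$. So $U$ is closed by \eqref{NM}, and $\cE=0$ on all of $\Sigma$. If $d=0$, Proposition \ref{key1} gives $a=0$. If $d\ge1$, then $\chi'<0$ on $\Sigma$, where for $d=1$ we use \eqref{big}. Proposition \ref{key2} with $F=\Phi$ then gives $\n V=0$. In both cases $\Omega=B_\rho$.

\smallskip
{\it The remaining cases.} If $l<k=n-1$, then $\Omega$ is convex. For convex bodies $W_{n-1}(\Omega)\ge W_{n-1}(B_\rho)$ by \cite{BGL}; see \cite[Theorem 4.2]{GL} or \cite[Theorem 1.1]{WZ}. So the inequality and its equality case follow from the case $l=k$. If $l=0<k$, they follow in the same way from the case $l=1$ and the isoperimetric inequality $|\Sigma|\ge|\partial B_\rho|$.

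Finally let $k=l=0$. Since $V$ increases with $r$, we have $\int_\Sigma u=n\int_\Omega V\ge\omega_{n-1}\sinh^n\rho$, with equality only for $\Omega=B_\rho$. As in \cite[Section 9]{GWW}, $V^2\ge1+u^2$ gives $(\int V)^2\ge|\Sigma|^2+(\int u)^2$. The isoperimetric inequality completes the proof. \qed

\medskip
\noindent{\it Proof of Theorem \ref{cor}.}
If $\|\Sigma\|=\sinh^{n-1}\rho$, then \eqref{area} is \eqref{AF} with $l=1$. This settles the star-shaped case.

Let $\Omega$ be convex. The function $y\mapsto\int_\Sigma\cosh\mathrm{dist}(y,\cdot)\,p_k$ is proper and strictly convex, so it has a unique minimum point $x_1$. This point lies in the interior of $\Omega$. Otherwise $\Omega$ lies on one side of a hyperplane through $x_1$. Moving $x_1$ orthogonally into that side would decrease the function, because $p_k>0$ somewhere off the hyperplane. So $\Sigma$ is star-shaped about $x_1$, and we apply Theorem \ref{main} with center $x_1$. If $x_0\ne x_1$, the inequality is strict. \qed

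\section{Penrose inequality for graphs over $\H^n$}

We recall the setting of \cite{GWW}. Let $b$ be the hyperbolic metric and let $\Omega\subset\H^n$ be a bounded open set with smooth boundary $\Sigma$. Consider the graph $(\H^n\setminus\Omega,\ b+V^2d\varphi\otimes d\varphi)$ of a function $\varphi$. Let $\tilde L_k$ be its $k$-th Gauss-Bonnet curvature, formed with the tensor $R_{ijls}+g_{il}g_{js}-g_{is}g_{jl}$ of the graph metric. We assume that
\begin{itemize}
\item the graph is asymptotically hyperbolic of decay order $\tau>n/(k+1)$, and $V\tilde L_k$ is integrable;
\item $\varphi$ is constant on each component of $\Sigma$, and $|\bar\n\varphi|\to\infty$ at $\Sigma$.
\end{itemize}
As in \cite{GWW}, $m_k^\H$ denotes the normalized mass functional evaluated at $V$; that is, the infimum defining the mass is assumed to be attained at $V$. Then \cite[Theorem 1.4]{GWW} states that
\begin{equation}\label{mass}
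m_k^\H=\frac{(n-2k)!}{2^k(n-1)!\,\omega_{n-1}}\Big(\int_{\H^n\setminus\Omega}V\tilde L_k\,dv_b+(2k-1)!\int_\Sigma V\s_{2k-1}\Big).
\end{equation}

\noindent{\it Proof of Theorem \ref{penrose}.}
The first integral in \eqref{mass} is nonnegative. To the second we apply Theorem \ref{cor} on each $\Sigma_i$, with $2k-1$ in place of $k$. The inequality follows, since $(2k-1)!\,C_{n-1}^{2k-1}=(n-1)!/(n-2k)!$. Equality for the metric $(1+\varrho^2-2m\varrho^{2-n/k})^{-1}d\varrho^2+\varrho^2d\Theta^2$ is verified in \cite[Section 5]{GWW}. \qed

\medskip
We close with what is not settled here. Star-shapedness is essential to our estimates, and we do not know whether \eqref{area} holds for all $k$-convex hypersurfaces. Nor does our argument address the conjecture of \cite{GWW} on the GBC mass of manifolds that are not graphs.

\appendix
\section{The curvature estimates}

We bound $\k_1$ on a bounded time interval, given the bounds for $r$, $u$ and $q$ in Lemma \ref{apriori}. Constants may now depend on $\e$. We work at a spatial maximum of a test function, where we may assume $\k_1\ge1$. We choose a principal frame there and extend it by parallel transport. As usual, $\k_1$ may then be replaced by $h_{11}$. Note that $|h|\le C\k_1$, because $p_1>0$.

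Put $X=\n_1h$, so that $X_{1j}=\n_jh_{11}$ by the Codazzi equation. Simons' identity and \eqref{ac} give
\begin{align*}
\cA\cdot\n_1\n_1h&=\cA\cdot\n^2h_{11}+\k_1(\cA\cdot h^2+\tr\cA)-(\k_1^2+1)\,\cA\cdot h,\\
\n_1\n_1c&=\langle a,\n h_{11}\rangle-c\k_1^2+O(\k_1),\\
\n_1\n_1a&=-c\n h_{11}-\k_1^2a_1e_1+O(\k_1).
\end{align*}
Let $F''$ be the Hessian of $F$ in $(h,a,c,V)$, applied twice to $\n_1(h,a,c,V)$. Then
\[\cL h_{11}\le\k_1(\cA\cdot h^2+\tr\cA)-(F+\cA\cdot h-cF_c-a_1F_{a_1})\k_1^2-F''+C\k_1 .\]
The factor in parentheses before $\k_1^2$ is nonnegative. For $F_\e$ this is in Lemma \ref{smooth}(ii), and for $F_0$ the factor equals $2\Psi(h,G)+2\cB^{11}a_1^2$. Together with \eqref{Lu} and \eqref{LV}, we have
\begin{equation}\label{Lh}
\begin{gathered}
\cL h_{11}\le\k_1(\cA\cdot h^2+\tr\cA+C)-F'',\\
\cL u\ge u\,\cA\cdot h^2-C,\qquad\cL V\le C-\tr\cA .
\end{gathered}
\end{equation}
Write
\[x_i=\n_i\log h_{11},\qquad y_i=\n_i\log(u-u_0)=\frac{\k_i\n_iV}{u-u_0}.\]

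\subsection{The speed $F_\e$}
Let $Y=\log h_{11}-\log(u-u_0)+V$. By Lemma \ref{smooth}(iii) and (iv), the Hessian of $F$ in $(f,c,V)$ contributes to $F''$ at least
\[2\e q^3(\n_1f)^2-Cq^2|\n_1f|-C(1+|\n_1c|)\ge-C\k_1 .\]
The rest of $F''$ is $F_f\ddot f[X,X]$. By \eqref{ddf},
\[-\frac{F''}{\k_1}\le C-|F_f|\sum_{|\k_i|<\k_1}(\dot f^{ii}-\dot f^{11})x_i^2 .\]
Set $\gamma_i=\dot f^{11}$ if $|\k_i|<\k_1$, and $\gamma_i=\dot f^{ii}$ otherwise. Since $\gamma_i\le\dot f^{ii}$, \eqref{Lh} gives
\[\cL Y\le-\frac{u_0}{u-u_0}\,\cA\cdot h^2+|F_f|\sum_i\gamma_i(x_i^2-y_i^2)+C .\]
At the maximum of $Y$ we have $x_i=y_i-\n_iV$. Therefore
\[\gamma_i(x_i^2-y_i^2)\le C\gamma_i(1+|\k_i|)\le C\k_1^{-1}\dot f\cdot h^2 .\]
So $\cL Y\le C$ once $\k_1$ is large, and $\max Y$ grows at most linearly in time.

\subsection{The speed $F_0$}
Here $\tr\cA\le C$ by \eqref{A0}. Let $\psi_j=\cB^{jj}=\Psi(h,e_j\otimes e_j)\le q$. Since $G\ge V^{-2}e_j\otimes e_j$, Lemma \ref{garding} gives
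\begin{equation}\label{Ajj}
\cA^{jj}\ge-V^{-2}\,\partial\psi_j/\partial h_{jj}=kV^{-2}\psi_j^2 .
\end{equation}
With $\mathcal D=D_h^2\Psi(h,G)[X,X]\ge0$, we have
\[F''=\mathcal D+2D_h\Psi(h,\n_1G)[X]-2\cB(\n_1a,\n_1a).\]
By \eqref{ac}, $\cB(\n_1a,\n_1a)\le C(1+\psi_1\k_1^2)$, and
\[\n_1G=c\k_1(e_1\otimes a+a\otimes e_1)+Z_0,\qquad|Z_0|\le C.\]
If $0\le Z\le CG$, then Lemma \ref{garding}, applied to $Z$ and to $CG-Z$, gives
\[|D_h\Psi(h,Z)[X]|\le C\sqrt{\Psi(h,Z)\,\mathcal D}.\]
We use this for $e_1\otimes e_1$ and for the positive and negative parts of $Z_0$. For $j\ne1$ a direct computation gives
\[D_h\Psi(h,e_1\otimes e_j+e_j\otimes e_1)[X]=-\frac{2s_{k-2}}{k\s_k}\,\k_1x_j .\]
Here $s_i$ is the $i$-th elementary symmetric function of the principal curvatures other than $\k_1$ and $\k_j$, and $s_{k-2}\ge0$.

We estimate $s_{k-2}$ as Lin and Trudinger do in \cite{LT}. Put $\tau_i=\partial\s_k/\partial\k_i$, so that $\tau_j=s_{k-1}+\k_1s_{k-2}\ge\tau_1>0$. By Newton's inequality,
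\[\tau_j^2\ge\tau_1\tau_j-\s_ks_{k-2}=s_{k-1}^2-s_ks_{k-2}\ge s_{k-1}^2/k .\]
Hence $\k_1s_{k-2}\le(1+\sqrt k)\tau_j\le C\s_k\psi_j$. Absorbing the square roots into $\mathcal D$, we find
\[-F''\le C\Big(1+\psi_1\k_1^2+\k_1\sum_j\psi_j|x_j|\Big).\]
Let $Y=\log h_{11}-\log(u-u_0)$. At its maximum $|x_j|=|y_j|\le C|\k_j|$. By \eqref{Lh} and \eqref{Ajj},
\[\cL Y\le-\frac1C\sum_j\psi_j^2\k_j^2+C\sum_j\psi_j|\k_j|+C\le C .\]
Again $\max Y$ grows at most linearly in time. This completes the proof of Lemma \ref{apriori}. \qed

\begin{thebibliography}{99}
\bibitem{And} B. Andrews, {\it Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. 608 (2007).
\bibitem{BGLS} H. Bauschke, O. G\"uler, A. Lewis and H. Sendov, {\it Hyperbolic polynomials and convex analysis}, Canad. J. Math. 53 (2001).
\bibitem{BH} S. Bi and Y. Hu, {\it A Reilly approach to weighted curvature integral inequalities in hyperbolic space}, arXiv:2611.02882.
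\bibitem{BGL} S. Brendle, P. Guan and J. Li, {\it An inverse curvature type hypersurface flow in space forms}, preprint.
\bibitem{BHW} S. Brendle, P.-K. Hung and M.-T. Wang, {\it A Minkowski inequality for hypersurfaces in the anti-de Sitter-Schwarzschild manifold}, Comm. Pure Appl. Math. 69 (2016).
\bibitem{DGS} M. Dahl, R. Gicquaud and A. Sakovich, {\it Penrose type inequalities for asymptotically hyperbolic graphs}, Ann. Henri Poincar\'e 14 (2013).
\bibitem{dLG} L. L. de Lima and F. Gir\~ao, {\it An Alexandrov-Fenchel-type inequality in hyperbolic space with an application to a Penrose inequality}, Ann. Henri Poincar\'e 17 (2016).
\bibitem{GWW} Y. Ge, G. Wang and J. Wu, {\it The GBC mass for asymptotically hyperbolic manifolds}, Math. Z. 281 (2015). Numbering refers to arXiv:1306.4233.
\bibitem{Ger} C. Gerhardt, {\it Inverse curvature flows in hyperbolic space}, J. Differential Geom. 89 (2011).
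\bibitem{GPPR} F. Gir\~ao, D. Pinheiro, N. M. Pinheiro and D. Rodrigues, {\it Weighted Alexandrov-Fenchel inequalities in hyperbolic space and a conjecture of Ge, Wang and Wu}, arXiv:1902.07322.
\bibitem{GL} P. Guan and J. Li, {\it Isoperimetric type inequalities and hypersurface flows}, J. Math. Study 54 (2021).
\bibitem{HL} Y. Hu and H. Li, {\it Geometric inequalities for static convex domains in hyperbolic space}, Trans. Amer. Math. Soc. 375 (2022); arXiv:2105.03911.
\bibitem{HLW} Y. Hu, H. Li and Y. Wei, {\it Locally constrained curvature flows and geometric inequalities in hyperbolic space}, Math. Ann. 382 (2022).
\bibitem{HS} G. Huisken and C. Sinestrari, {\it Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999).
\bibitem{Lam} M.-K. G. Lam, {\it The graph cases of the Riemannian positive mass and Penrose inequalities in all dimensions}, arXiv:1010.4256.
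\bibitem{LWX} H. Li, Y. Wei and C. Xiong, {\it A geometric inequality on hypersurface in hyperbolic space}, Adv. Math. 253 (2014).
\bibitem{Lie} G. M. Lieberman, {\it Second order parabolic differential equations}, World Scientific, 1996.
\bibitem{LT} M. Lin and N. S. Trudinger, {\it On some inequalities for elementary symmetric functions}, Bull. Austral. Math. Soc. 50 (1994).
\bibitem{SX} J. Scheuer and C. Xia, {\it Locally constrained inverse curvature flows}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{WX} G. Wang and C. Xia, {\it Isoperimetric type problems and Alexandrov-Fenchel type inequalities in the hyperbolic space}, Adv. Math. 259 (2014).
\bibitem{WZ} Y. Wei and X. Zhang, {\it Alexandrov-Fenchel inequalities for convex bodies in hyperbolic space}, arXiv:2611.41083.
\bibitem{Xu} B. Xu, {\it Alexandrov-Fenchel inequalities for weighted curvature integrals in space forms}, arXiv:2610.40087.
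\end{thebibliography}

\end{document}
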